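# A short proof of the Mogilski–Schreve vanishing theorem for weighted $L^2$-homology of Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mogilski and Schreve proved that the weighted $L^2$-homology of a Coxeter group vanishes above degree $k$ if the star of every spherical $k$-subset has convergent growth series. Their proof applies a spectral sequence on top of Dymara's theorem, which is the case $k=0$. We replace the spectral sequence by a short induction, and we reprove Dymara's theorem using an explicit homotopy and one application of the Cauchy–Schwarz inequality. The argument needs no Hecke algebras or von Neumann dimensions, and it works under a weaker hypothesis.

## 1. Introduction

### Notation

Let $(W,S)$ be a Coxeter system with $S$ finite, identity $e$, length function $\ell$ and word metric $d(v,w)=\ell(v^{-1}w)$. Let $\mathbf q=(q_s)_{s\in S}$ be positive real numbers that agree on conjugate generators. For a reduced word $w=s_1\cdots s_m$ put $q_w=q_{s_1}\cdots q_{s_m}$. For $U\subseteq S$ let $W_U=\langle U\rangle$ and
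$$W_U(\mathbf q)=\sum_{w\in W_U}q_w\in(0,\infty].$$
A set $T\subseteq S$ is *spherical* if $W_T$ is finite. Its *star* is
$$\operatorname{St}(T)=\{s\in S: T\cup\{s\}\text{ is spherical}\}.$$

Let $\Sigma$ be the Davis complex with its Coxeter cellulation [Da]. Its vertex set is $W$. For each spherical $T$, each coset $wW_T$ is the vertex set of one cell of dimension $|T|$, said to have *type* $T$. The faces of this cell have types contained in $T$. The weight of a cell $\sigma$ is $\mu(\sigma)=q_w$, where $w$ is its shortest vertex.

Let $C_n$ be the Hilbert space of possibly infinite real cellular $n$-chains $z$ with
$$\|z\|^2=\sum_\sigma \frac{z(\sigma)^2}{\mu(\sigma)}<\infty. \tag{1}$$
The ordinary boundary $\partial$ is bounded on $C_*$, since $\Sigma$ is uniformly locally finite and incident cells have comparable weights.

The usual weighted chain complex [Dy, DDJO, MS] has squared norm $\sum f(\sigma)^2\mu(\sigma)$ and boundary $\partial^{\mathbf q}=\mu^{-1}\partial\mu$. The map $f\mapsto\mu f$ identifies it isometrically with $C_*$. Hence
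$$L^2_{\mathbf q}H_n(\Sigma)=\ker\partial_n\big/\,\overline{\operatorname{im}\partial_{n+1}}.$$
By the Hodge decomposition, this is also the weighted $L^2$-cohomology. We write $H_n$ for the plain homology of a chain complex, with no closure taken.

### The known result

The main theorem of Mogilski and Schreve is the following.

**Theorem A** ([MS, Theorem 6.2 and Corollary 6.4]). *Let $k\ge1$, and suppose that $W_{\operatorname{St}(T)}(\mathbf q)<\infty$ for every spherical $T$ with $|T|=k$. Then $L^2_{\mathbf q}H_*(\Sigma,\Sigma^{(k-1)})$ is concentrated in degree $k$, and $L^2_{\mathbf q}H_n(\Sigma)=0$ for $n>k$.*

Their proof, the only earlier one I know, has three layers.

1. Dymara's theorem [Dy, Theorem 10.3] gives vanishing in positive degrees when $W(\mathbf q)<\infty$. It is proved by constructing and estimating a chain contraction of $\Sigma$ along the geodesics of Moussong's CAT(0) metric.
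2. An induction with weakly exact sequences of Hilbert modules extends this to the *ruins* of Davis, Dymara, Januszkiewicz and Okun [DDJO]; see [MS, Theorem 4.3].
3. The ruins are assembled by a spectral sequence of Davis and Okun [DO2]. A Mayer–Vietoris induction shows that it degenerates, and Alexander duality computes its terms [MS, §§5–6].

### What is new

Fix any linear order on $S$, and for spherical $T$ put
$$\operatorname{St}^+(T)=T\cup\{s\in\operatorname{St}(T): s>t\text{ for all }t\in T\}.$$

**Theorem B.** *Let $k\ge0$, and suppose that $W_{\operatorname{St}^+(T)}(\mathbf q)<\infty$ for every spherical $T$ with $|T|=k$. Then $H_n(C_*)=0$ for all $n>k$.*

Theorem B implies Theorem A. Its hypothesis is weaker, because $\operatorname{St}^+(T)\subseteq\operatorname{St}(T)$. The weighted chain complex of $(\Sigma,\Sigma^{(k-1)})$ is zero in degrees below $k$ and agrees with $C_*$ in degrees at least $k$. By Theorem B, its homology therefore vanishes outside degree $k$.

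The main contribution is the proof. Section 2 replaces layers 2 and 3 by two short inductions on a single exact sequence of chain complexes. The first is the induction of [MS, Theorem 4.3], and the second takes the place of all of layer 3. This reduces Theorem B to the case $k=0$:

**Proposition 1** (Dymara). *If $W(\mathbf q)<\infty$, then $H_n(C_*)=0$ for all $n\ge1$.*

We do not quote this result. Section 3 gives a short proof, which keeps Dymara's idea of contracting towards $e$ but does so in the bar complex, where the contraction has a closed formula. Summing prisms along a combing is a known device; Meyer [Me] uses it for weighted $\ell^1$-completions. The additional observation here is that, if the combing is indexed from its far end, the $j$-th prism operator is bounded in terms of a tail of the growth series.

The only outside inputs are the comparison theorem for projective resolutions and textbook facts about $W$ and $\Sigma$. These include Moussong's theorem, on which the earlier proof also rests.

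## 2. Proof of Theorem B from Proposition 1

We write $U-s$ for $U\setminus\{s\}$ and $T+s$ for $T\cup\{s\}$.

For $T\subseteq U\subseteq S$, let $C(U,T)$ consist of the chains in $C_*$ supported on cells whose type $R$ satisfies $T\subseteq R\subseteq U$. Its differential is $\partial$ followed by discarding the cells whose type does not contain $T$. Since types shrink on passing to faces, this is a quotient of the subcomplex $C(U,\emptyset)$ of $C_*=C(S,\emptyset)$. Denote its homology by $H_n(U,T)$.

For $s\in U\setminus T$, sorting cells according to whether their type contains $s$ gives a short exact sequence of chain complexes
$$0\to C(U-s,T)\to C(U,T)\to C(U,T+s)\to0. \tag{2}$$
This is the sequence of ruins from [DDJO, §8]. We use its ordinary long exact homology sequence.

**Claim 1.** *If $W_U(\mathbf q)<\infty$, then $H_n(U,T)=0$ for all $T\subseteq U$ and $n>|T|$.*

*Proof.* We induct on $|T|$, for all $U$ at once.

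Let $T=\emptyset$. The cells with type contained in $U$ form disjoint copies of the Davis complex of $W_U$, one for each coset $vW_U$. If $v$ is shortest in its coset, the weights on that copy are those for $W_U$ multiplied by $q_v$. So, after rescaling, $C(U,\emptyset)$ is a Hilbert direct sum of copies of the complex $C_*$ for $W_U$. By Proposition 1 and the open mapping theorem, every $n$-cycle of that complex bounds a chain whose norm is at most a fixed multiple of its own. We can therefore fill $n$-cycles of the direct sum one summand at a time.

For the inductive step, (2) gives the exact sequence
$$H_n(U,T)\to H_n(U,T+s)\to H_{n-1}(U-s,T).$$
If $n>|T|+1$, both outer terms vanish by induction, since $W_{U-s}(\mathbf q)\le W_U(\mathbf q)<\infty$. ∎

**Claim 2.** *Assume the hypothesis of Theorem B. Let $T\subseteq U\subseteq S$ with $|T|\le k$, and suppose that every element of $U\setminus T$ is greater than every element of $T$. Then $H_n(U,T)=0$ for $n>k$.*

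*Proof.* We induct on $|U\setminus T|$. If $U=T$, or if $T$ is not spherical, then $C(U,T)$ is zero in degree $n$.

If $T$ is spherical and $|T|=k$, then every spherical $R$ with $T\subseteq R\subseteq U$ lies in $\operatorname{St}^+(T)$. Hence $C(U,T)=C(U\cap\operatorname{St}^+(T),T)$, and Claim 1 applies.

In the remaining case $|T|<k$ and $U\ne T$. Let $s$ be the least element of $U\setminus T$. Both outer terms of the exact sequence
$$H_n(U-s,T)\to H_n(U,T)\to H_n(U,T+s)$$
vanish by induction. ∎

Theorem B is the case $(U,T)=(S,\emptyset)$ of Claim 2.

## 3. Proof of Proposition 1

We use the fellow-traveller property of Coxeter groups. It is well known from the automatic structure of Brink and Howlett [BH], and Section 4 gives a proof for completeness.

**Lemma 2.** *One can choose a reduced word for each element of $W$, and a constant $c$, with the following property. Let $g_jw$ be obtained by erasing the last $j$ letters of the word for $w$, with $g_jw=e$ if $j\ge\ell(w)$. Then*
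$$d(g_jv,g_jw)\le c\,d(v,w)\qquad\text{for all }v,w\in W\text{ and }j\ge0.$$

**Step 1: pass to the bar complex.** Let $V=C_0$ be the space of formal sums $f=\sum f(w)w$ with $\sum f(w)^2/q_w<\infty$. Since $q_{ws}=q_s^{\pm1}q_w$, right multiplication makes $V$ a module over the ordinary group ring $\mathbb RW$.

Let $E_*$ be the complex of finite real cellular chains of $\Sigma$. The cells of type $T$ span the module $\mathbb RW\otimes_{\mathbb RW_T}\mathrm{sgn}$, which is projective because $W_T$ is finite. As $\Sigma$ is contractible, $E_*$ is a projective resolution of $\mathbb R$. The map
$$f\otimes\sigma\longmapsto\sum_w f(w)\,w\sigma \tag{3}$$
is an isomorphism of chain complexes $V\otimes_{\mathbb RW}E_*\to C_*$. Indeed, $V=\bigoplus_{u\in W_T}V^Tu$, where $V^T$ consists of the elements of $V$ supported on the shortest representatives of the cosets $wW_T$. So $V\otimes_{\mathbb RW_T}\mathrm{sgn}\cong V^T$, and (3) carries this bijectively onto the type $T$ part of $C_*$.

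Any two projective resolutions are chain homotopy equivalent, so we may replace $E_*$ by the normalized bar resolution [Br, Chapter I]. In degree $n$ this is spanned by the tuples $\sigma=(w_0,\dots,w_n)\in W^{n+1}$, with the usual alternating boundary. *Degenerate* tuples, those with two equal consecutive entries, are set to zero.

The bar resolution is free on the nondegenerate tuples with $w_0=e$. In each degree, only finitely many of these have diameter below a given bound. Hence (3) identifies its tensor product with $V$ with the following complex $B_*$:

> $B_n$ consists of the formal sums $z=\sum z(\sigma)\sigma$ of nondegenerate $(n+1)$-tuples that are supported on tuples of uniformly bounded diameter and satisfy (1), where now $\mu(w_0,\dots,w_n)=q_{w_0}$.

It suffices to show that $H_n(B_*)=0$ for $n\ge1$.

**Step 2: the homotopy.** Let $z\in B_n$ be a cycle, with $n\ge1$, supported on tuples of diameter at most $D\in\mathbb N$. Let $g_j$ act on tuples entrywise, and define
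$$P_j(w_0,\dots,w_n)=\sum_{i=0}^n(-1)^i\,(g_jw_0,\dots,g_jw_i,\;g_{j+1}w_i,\dots,g_{j+1}w_n).$$
This is the standard prism operator. It sends degenerate tuples to zero and satisfies $\partial P_j+P_j\partial=g_{j+1}-g_j$. Each $g_j$ is finite-to-one, so these operators make sense on infinite sums. Since $g_0$ is the identity,
$$g_mz-z=\partial\sum_{j=0}^{m-1}P_jz. \tag{4}$$
By Lemma 2, every tuple occurring in any $P_jz$ has diameter at most $cD+1$.

**Step 3: the estimate.** For $m\in\mathbb Z$ consider the tail
$$a_m=\sum_{\ell(u)\ge m}q_u.$$
These numbers are finite and tend to $0$, because $W(\mathbf q)<\infty$. Cutting reduced words after $m$ letters shows that $a_{m+m'}\le a_ma_{m'}$ for $m,m'\ge0$. Hence $a_m$ decays exponentially.

Fix $j$, and let $\theta$ be either $g_j$ or one of the $n+1$ maps of tuples appearing in $P_j$. Let $\tau$ be a nondegenerate tuple with first entry $x$. Suppose that $\theta\sigma=\tau$, where $\sigma=(w_0,\dots,w_n)$ has diameter at most $D$.

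Since $n\ge1$, we have $\tau\ne(e,\dots,e)$. So some $w_i$ has length greater than $j$, and therefore $\ell(w_0)>j-D$. Also $x=g_jw_0$. It follows that
$$w_0=xu,\qquad \mu(\sigma)=\mu(\tau)\,q_u,\qquad \ell(u)=\min(j,\ell(w_0))\ge j-D.$$
Let $M$ be the number of $(n+1)$-tuples of diameter at most $D$ with a given first entry. Summing over $\sigma$ of diameter at most $D$, we obtain
$$\sum_{\theta\sigma=\tau}\mu(\sigma)\le M\,a_{j-D}\,\mu(\tau).$$
The Cauchy–Schwarz inequality now gives
$$\frac1{\mu(\tau)}\Big(\sum_{\theta\sigma=\tau}z(\sigma)\Big)^2\le M\,a_{j-D}\sum_{\theta\sigma=\tau}\frac{z(\sigma)^2}{\mu(\sigma)}.$$
Summing over $\tau$ yields $\|\theta z\|^2\le M\,a_{j-D}\|z\|^2$.

Thus $\|g_jz\|$ and $\|P_jz\|$ decay exponentially in $j$. So $g_mz\to0$, and $\sum_{j\ge0}P_jz$ converges in norm to a chain $y\in B_{n+1}$ supported on tuples of diameter at most $cD+1$. A given tuple is a face of only finitely many such tuples, so we may let $m\to\infty$ in (4) one coefficient at a time. This gives $z=\partial(-y)$. ∎

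## 4. Proof of Lemma 2

For $x\in W$, let $N(x)$ be the set of reflections $r$ with $\ell(rx)<\ell(x)$. We use three standard facts.

* **(a)** $\Sigma$ has a CAT(0) metric on which $W$ acts properly and cocompactly by isometries (Moussong; see [Da, Chapter 12]). In particular, the inclusion of the vertex set $(W,d)$ in $\Sigma$ is a quasi-isometry.
* **(b)** $\Sigma$ is tiled by the translates $xK$ of a compact chamber $K$, and the vertex $x$ lies only in $xK$. For a reflection $r$, let $\Sigma_r$ be the union of the chambers $xK$ with $r\notin N(x)$. It meets the union of the remaining chambers exactly in the fixed set of $r$ [Da, Chapter 5].
* **(c)** $N(x)\subseteq N(w)$ if and only if $\ell(w)=\ell(x)+\ell(x^{-1}w)$ [BB, Proposition 3.1.3].

The half-space $\Sigma_r$ contains $e$. It is convex, because a geodesic whose endpoints are fixed by $r$ is fixed pointwise.

For $p\in\Sigma$, let $x(p)$ be a shortest element with $p\in x(p)K$. Then
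$$N(x(p))=\{r: p\notin\Sigma_r\}. \tag{5}$$
Indeed, if $r\notin N(x(p))$, then $p\in\Sigma_r$ by definition. If $r\in N(x(p))$ and $p\in\Sigma_r$, then (b) gives $p=rp\in rx(p)K$, contradicting minimality.

Given $w$, take points $e=p_0,p_1,\dots,p_m=w$ in order along the geodesic $[e,w]$, with consecutive points at most $1$ apart. By (5) and convexity, the sets $N(x(p_i))$ increase with $i$. By (c), some reduced word for $w$ has all the $x(p_i)$ among its prefixes. Choose this word. By (a), its set of prefixes lies at Hausdorff distance from $[e,w]$ bounded independently of $w$.

For $s\in S$, the CAT(0) inequality puts $[e,w]$ and $[e,ws]$ at uniformly bounded Hausdorff distance. So there is a constant $b$, independent of $w$, $s$ and $j$, such that $d(g_jw,y)\le b$ for some prefix $y$ of the word for $ws$. The lengths of $g_jw$ and $g_j(ws)$ differ by at most $1$. Since $y$ and $g_j(ws)$ are prefixes of the same reduced word,
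$$d(y,g_j(ws))=|\ell(y)-\ell(g_j(ws))|\le b+1.$$
Thus $d(g_jw,g_j(ws))\le2b+1$, and the lemma holds with $c=2b+1$. ∎

This completes the proof of Theorems A and B.

**Remark.** The hypothesis of Theorem B is strictly weaker than that of Theorem A. Let $W$ be right-angled with planar commutation graph, and let all $q_s$ equal $q$. Order $S$ so that each vertex has at most five later neighbours. Each $W_{\operatorname{St}^+(\{s\})}$ is then the product of $\mathbb Z/2$ with a Coxeter group of rank at most five. So Theorem B gives vanishing in all degrees $n\ge2$ whenever $q<1/4$. In contrast, the hypothesis of Theorem A with $k=1$ forces $q<1/(m-1)$ as soon as one vertex has $m\ge2$ pairwise non-adjacent neighbours.
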